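\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notations}[thm]{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{A short construction of nonlinear quasimodes and geometric instability for the cubic Schr\"odinger equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

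Let $\Delta$ be the Laplace--Beltrami operator of a smooth Riemannian surface $M$, not necessarily orientable, which is compact or is a compact perturbation of the Euclidean plane. We consider the cubic Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi=\eps|\psi|^2\psi,\qquad \eps=\pm1 .
\end{equation}
L.~Thomann \cite{T} proved that a stable and non degenerate closed geodesic carries standing waves of frequency $1/h$ which solve \eqref{nls} up to any power of $h$. Our purpose is to give a short proof of this theorem, in which the WKB hierarchy is replaced by a single recursion. We also recover its application to instability, understood as follows.

\begin{defi}\label{definstab}
Equation \eqref{nls} is unstable near $0$ in $H^\sigma(M)$ if, given any $C>0$, one can find times $t_n\to0$ and solutions $\psi_{1,n},\psi_{2,n}$ whose initial data have $H^\sigma$ norm at most $C$, with
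\[
\|(\psi_{1,n}-\psi_{2,n})(0)\|_{H^\sigma}\to0,\qquad
\limsup_{n\to\infty}\|(\psi_{1,n}-\psi_{2,n})(t_n)\|_{H^\sigma}\geq C/2 .
\]
\end{defi}

\noindent In that case the solution map is not uniformly continuous from any ball of $H^\sigma$ centered at $0$ into $\mathcal C([0,t];H^\sigma)$, however small $t>0$ is. This is the form in which the failure of uniform well-posedness is established in \cite{T}, for $0<\sigma<\frac14$.

\begin{prop}\label{instab}
Under Assumptions \ref{A1} and \ref{A2} below, \eqref{nls} is unstable near $0$ in $H^\sigma(M)$ for every $0\leq\sigma<\frac14$.
\end{prop}

\noindent The phenomenon was discovered on the sphere by N.~Burq, P.~G\'erard and N.~Tzvetkov \cite{BGT1}, who observed that two waves of nearly equal amplitudes, concentrated on the equator, quickly get out of phase. On the sphere uniform well-posedness holds for $\sigma>\frac14$ \cite{BGT2}, whereas on the square torus it holds for all $\sigma>0$, by the work of J.~Bourgain \cite{Bo}.

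\medskip
Here are the geometric hypotheses of \cite{T}.

\begin{assumption}\label{A1}
There is a closed geodesic $\gamma$ on $M$, of length normalized to $2\pi$.
\end{assumption}

\noindent As in \cite{T}, we use Fermi coordinates $(s,r)$, $|r|<r_0$, on a tubular neighborhood of $\gamma$, so that $\gamma$ is understood to be simple. Functions on this neighborhood are the functions on $\R\times]-r_0,r_0[$ which satisfy
\begin{equation}\label{per}
f(s+2\pi,r)=f(s,\omega r),
\end{equation}
where $\omega=1$ if the neighborhood is a cylinder and $\omega=-1$ if it is a M\"obius band. Put $\omega_1=\frac12(\omega-1)$. The metric is $a^2\mathrm ds^2+\mathrm dr^2$, where $a$ satisfies \eqref{per} and
\begin{equation}\label{taylor}
a(s,r)=1-\tfrac12R(s)r^2+R_3(s)r^3+\cO(r^4),
\end{equation}
$R$ being the Gauss curvature along $\gamma$. The linearized Poincar\'e map of $\gamma$ is the map $(z,\dot z)(0)\mapsto(z,\dot z)(2\pi)$ defined by the Jacobi equation
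\begin{equation}\label{jacobi}
\ddot z+R(s)z=0 .
\end{equation}

\begin{assumption}\label{A2}
This map has eigenvalues $\e^{\pm i\lambda}$ with $\lambda\in\R$, and for some $\mu,\tau>0$
\begin{equation}\label{dioph}
\Big|p-q\frac\lambda\pi\Big|\geq\frac{\mu}{(|p|+|q|)^{\tau}}\qquad\text{for all }(p,q)\in\Z^2\setminus\{0\}.
\end{equation}
\end{assumption}

\noindent The two eigenvalues are then distinct, and their eigenvectors give independent solutions $z,\overline z$ of \eqref{jacobi}. The Wronskian $\operatorname{Im}(\overline z\dot z)$ is a nonzero constant, which we make equal to $1$ by rescaling $z$ and, if necessary, exchanging $z$ and $\overline z$. Thus $z=\rho\e^{i\beta}$, where $\rho>0$ is $2\pi$-periodic and
\begin{equation}\label{ermakov}
\dot\beta=\rho^{-2},\qquad \ddot\rho+R\rho=\rho^{-3},\qquad \beta(s+2\pi)=\beta(s)+\lambda .
\end{equation}
The last identity fixes the sign of $\lambda$ and its determination modulo $2\pi$, with the same convention as in \cite{T}. This choice only affects the value of $\mu$ in \eqref{dioph}. For $j\in\N=\{0,1,\dots\}$, let $\varphi_j$ be the $j$th Hermite function, normalized in $L^2(\R)$, and set
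\[
E_0(j)=-\frac{\lambda}{4\pi}+\frac j2\Big(\omega_1-\frac\lambda\pi\Big).
\]

We can now state the main result of \cite{T}.

\begin{thm}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and fix $k\in\N$. Let $h\in]0,1]$ with $1/h\in\N$, and let $\delta=\delta(h)>0$ be bounded, for instance $\delta=\kappa h^\sigma$ with $\kappa>0$ and $\sigma\geq0$. For every $N\in\N$ there are real numbers $\lambda_N(k)$, depending on $h$, and functions $u_N(h)\in\mathcal C_0^\infty(M)$ with $\delta/2\leq\|u_N(h)\|_{L^2}\leq2\delta$, such that
\begin{equation}\label{quasi}
-\Delta u_N(h)=\lambda_N(k)u_N(h)-\eps|u_N(h)|^2u_N(h)+h^Ng_N(h),
\end{equation}
where $\|h^Ng_N(h)\|_{H^n}\lesssim\delta h^{N-n}$ for all $n\in\N$. Furthermore
\begin{equation}\label{eigen}
\lambda_N(k)=\frac1{h^2}-\frac2hE_0(k)+\frac{\eps\delta^2C_0}{\sqrt h}+\cO(1),
\end{equation}
with
\[
C_0=\frac1{4\pi^2}\int_0^{2\pi}\frac{\mathrm ds}{\rho(s)}\int_\R\varphi_k^4>0 .
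\]
\end{thm}

\begin{rem}
For $\eps=0$ such quasimodes go back to V.~M.~Babich and V.~F.~Lazutkin (see \cite{Ba}) and to J.~Ralston \cite{R}. P.~Albin, H.~Christianson, J.~Marzuola and L.~Thomann \cite{ACMT} treat higher dimensions and other powers, by a WKB expansion of the same kind as in \cite{T}. We know of no other proof in the nonlinear case.
\end{rem}

\begin{rem}
In \cite{T} the profile, the eigenvalue and the metric are expanded in powers of $\sqrt h$. Each equation of the resulting hierarchy is treated as an evolution problem in $s$. One uses M.~Combescure's formula for the propagator, integrates an ordinary differential equation for every Hermite coefficient, adjusts and bounds the constants of integration, and recovers regularity from Duhamel's formula.

These steps are not needed here. We diagonalize the linear operator once, in both variables, so that inverting it amounts to dividing by its eigenvalues. Everything else in the equation is kept, unexpanded, in one perturbation, and each use of the recursion \eqref{iter} gains a factor $\sqrt h$. The constant $C_0$ is read off from the first step.
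\end{rem}

\begin{rem}
We keep from \cite{T} the scaling, the Hermite modes, the use of \eqref{dioph} and the argument which makes the eigenvalue real. The dephasing argument is that of \cite{BGT1,T}. The other tools are classical. The operator $T$ below is the lens transform, which also underlies Combescure's formula, and $\cI$ is the Ermakov--Lewis invariant \cite{LR}. Division of rapidly decreasing coefficients by Diophantine eigenvalues is the method of S.~Greenfield and N.~Wallach \cite{GW}; see \cite{AC} for time-periodic oscillators. The recursion is a Lyapunov--Schmidt iteration, as in Brillouin--Wigner perturbation theory. Our contribution is the way they are combined. None of the results of these papers is assumed in the proofs.
\end{rem}

\noindent Theorem \ref{main} is proved in Section \ref{sec2} and Proposition \ref{instab} in Section \ref{sec3}.

\begin{notations}
The constants implied by $\lesssim$, $\sim$ and $\cO$ are independent of $h$. They may depend on $k$, on $N$, on the number of steps of the recursion, on the seminorm considered and on an upper bound for $\delta$. We write $D=-i\partial$, a dot stands for $\mathrm d/\mathrm ds$, and $\|f\|_{H^\sigma}=\|(1-\Delta)^{\sigma/2}f\|_{L^2}$.
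\end{notations}

\section{The quasimode construction}\label{sec2}

Let $\cS$ be the Fr\'echet space of smooth functions $v:\R^2\to\C$ such that $v(s+2\pi,x)=v(s,\omega x)$ and all the seminorms $\sup|x^m\partial_s^n\partial_x^{n'}v|$ are finite. Multiplication and conjugation are continuous on $\cS$. We set
\[
\langle v,f\rangle=\int_0^{2\pi}\!\!\int_\R v\overline f\dd x\dd s,\qquad \|v\|^2=\langle v,v\rangle .
\]
For a family of elements of $\cS$, the notation $v=\cO(h^q)$ means that every seminorm of $v$ is $\cO(h^q)$.

Fix an even function $\chi\in\mathcal C_0^\infty(]-r_0,r_0[;\R)$ which equals $1$ for $|r|\leq r_0/2$. Since $1/h\in\N$, the formula
\[
Jv(s,r)=h^{-1/4}\chi(r)\,\e^{is/h}\,v(s,r/\sqrt h)
\]
defines an element of $\mathcal C_0^\infty(M)$. Each derivative costs at most $h^{-1}$, so that
\begin{equation}\label{J}
v=\cO(h^q)\ \Longrightarrow\ \|Jv\|_{H^n}\lesssim h^{q-n},\quad\|\nabla^nJv\|_{L^\infty}\lesssim h^{q-n-\frac14}.
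\end{equation}

In Fermi coordinates,
\[
-\Delta=a^{-2}D_s^2+D_r^2+a^{-3}(\partial_sa)\partial_s-a^{-1}(\partial_ra)\partial_r ,
\]
and by \eqref{taylor} there are smooth functions $b_1,\dots,b_4$ satisfying \eqref{per} such that
\[
a^{-2}=1+Rr^2-2R_3r^3+r^4b_1=1+r^2b_2,\qquad a^{-3}\partial_sa=r^2b_3,\qquad a^{-1}\partial_ra=rb_4 .
\]
Substituting $r=\sqrt h\,x$, we get
\begin{equation}\label{conj}
\e^{-is/h}(-\Delta)\e^{is/h}=\frac1{h^2}+\frac1h\big(2D_s+D_x^2+Rx^2\big)-\frac2{\sqrt h}R_3x^3+B,
\end{equation}
where, with $b_j=b_j(s,\sqrt h\,x)$,
\[
B=x^4b_1+2x^2b_2D_s+(1+hx^2b_2)D_s^2+x^2b_3(i+h\partial_s)-xb_4\partial_x .
\]
We multiply the $b_j$ by an even cutoff in $r$, equal to $1$ on the support of $\chi$, and extend them by zero. Then $B$ is continuous on $\cS$, uniformly in $h$. Nothing else about $B$ will be used. Define
\[
\cL=2D_s+D_x^2+Rx^2+2E_0(k),\qquad F(v)=\eps\delta^2|v|^2v-2R_3x^3v+\sqrt h\,Bv .
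\]
Given $v=\cO(1)$ and $\nu\in\C$, put
\begin{equation}\label{ansatz}
u=\delta Jv,\qquad \Lambda=\frac1{h^2}-\frac2hE_0(k)+\frac\nu{\sqrt h}.
\end{equation}
It follows from \eqref{conj} that
\begin{equation}\label{reduction}
-\Delta u-\Lambda u+\eps|u|^2u=\frac\delta h\,J\Big(\cL v+\sqrt h\,\big(F(v)-\nu v\big)\Big)+\delta\mathcal R,
\end{equation}
where $\mathcal R$ collects the terms containing $[\Delta,\chi]$ or $\chi^3-\chi$. These are supported in $|x|\geq r_0/(2\sqrt h)$, so the rapid decay of $v$ gives $\|\mathcal R\|_{H^n}\lesssim h^q$ for all $n$ and $q$.

It is therefore enough to prove the following statement about profiles.

\begin{prop}\label{profile}
There is $w\in\cS$, independent of $h$, $\delta$ and $\eps$, with $\|w\|=1$ and the following property. For every $p\in\N$ one can find $v_p\in\cS$ and $\nu_p\in\C$ such that
\begin{gather*}
v_p=w+\cO(\sqrt h),\qquad \nu_p=\eps\delta^2C_0+\cO(\sqrt h),\\
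\cL v_p+\sqrt h\,\big(F(v_p)-\nu_pv_p\big)=\cO\big(h^{\frac{p+1}2}\big).
\end{gather*}
\end{prop}

\subsection{Preliminaries: the diagonalization of the linear operator}

\begin{lem}\label{linear}
There is $w\in\cS$ with $\cL w=0$ and $|w|^2=(2\pi\rho)^{-1}\varphi_k(x/\rho)^2$. There is also a continuous linear map $G:\cS\to\cS$ such that, for all $f\in\cS$,
\[
\langle Gf,w\rangle=0,\qquad \cL Gf=f-\langle f,w\rangle w .
\]
\end{lem}

\begin{proof}
For $f=f(s,y)$ in $\cS$, let $Tf(s,x)=\rho^{-1/2}\e^{i\dot\rho x^2/(2\rho)}f(s,x/\rho)$. Then $Tf\in\cS$, and $T$ is unitary on $L^2(\R)$ for each fixed $s$. The chain rule gives
\begin{gather*}
xT=T\rho y,\qquad D_xT=T\big(\rho^{-1}D_y+\dot\rho y\big),\\
2D_sT=T\Big(2D_s-\frac{\dot\rho}{\rho}(yD_y+D_yy)+(\rho\ddot\rho-\dot\rho^2)y^2\Big).
\end{gather*}
Set $H=D_y^2+y^2$ and $\cI=(\rho D_x-\dot\rho x)^2+\rho^{-2}x^2$. These identities and \eqref{ermakov} yield
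\begin{equation}\label{lens}
\cL T=T\big(2D_s+\dot\beta H+2E_0(k)\big),\qquad \cI T=TH .
\end{equation}
For $(l,j)\in\Z\times\N$, define
\[
e_{l,j}=\frac1{\sqrt{2\pi}}\,T\Big(\e^{i(l-E_0(j))s-i(j+\frac12)\beta(s)}\varphi_j(y)\Big).
\]
When $s$ increases by $2\pi$, the exponential is multiplied by $\e^{-ij\pi\omega_1}=\omega^j$. As $\varphi_j(\omega y)=\omega^j\varphi_j(y)$, we have $e_{l,j}\in\cS$. These functions form an orthonormal basis of $L^2(]0,2\pi[\times\R)$, being the image of the Fourier--Hermite basis under a unitary map. From \eqref{lens} and $H\varphi_j=(2j+1)\varphi_j$ we obtain
\[
\cI e_{l,j}=(2j+1)e_{l,j},\qquad \cL e_{l,j}=d_{l,j}e_{l,j},\qquad d_{l,j}=2l+(k-j)\Big(\omega_1-\frac\lambda\pi\Big).
\]
We take $w=e_{0,k}$ and
\begin{equation}\label{G}
Gf=\sum_{(l,j)\neq(0,k)}\frac{\langle f,e_{l,j}\rangle}{d_{l,j}}\,e_{l,j}.
\end{equation}
Write $m=1+|l|+j$. Convergence follows from three observations.
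\begin{enumerate}
\item By \eqref{dioph} with $(p,q)=(2l+(k-j)\omega_1,\,k-j)$, we have $|d_{l,j}|^{-1}\lesssim m^\tau$ for $(l,j)\neq(0,k)$.
\item Each seminorm of $e_{l,j}$ is bounded by a power of $m$, up to a constant. Indeed $\rho^{\pm1}$ and $\dot\beta$ are smooth and periodic. Moreover the Schwartz seminorms of $\varphi_j$ grow polynomially in $j$, by Sobolev's inequality and the relations
\[
(y+\partial_y)\varphi_j=\sqrt{2j}\,\varphi_{j-1},\qquad (y-\partial_y)\varphi_j=\sqrt{2j+2}\,\varphi_{j+1}.
\]
\item The operator $A=\cL^2+\cI^2$ is continuous and symmetric on $\cS$; the boundary terms at $s=0$ and $s=2\pi$ cancel by \eqref{per}. Its eigenvalue on $e_{l,j}$ is $d_{l,j}^2+(2j+1)^2\gtrsim m^2$. Hence $|\langle f,e_{l,j}\rangle|\lesssim m^{-2n}\|A^nf\|$ for every $n$.
\end{enumerate}
Given a seminorm, we choose $n$ large and see that \eqref{G} converges absolutely for this seminorm, with a sum $\lesssim\|A^nf\|$. So $G$ is continuous on $\cS$, and its two properties are checked term by term.
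\end{proof}

\subsection{The nonlinear iteration and proof of Proposition \ref{profile}}

Set $\nu(v)=\langle F(v),w\rangle$ and $\Phi(v)=F(v)-\nu(v)v$, and define
\begin{equation}\label{iter}
v_0=w,\qquad v_{p+1}=w-\sqrt h\,G\Phi(v_p),\qquad \nu_p=\nu(v_p).
\end{equation}
The maps $\nu$ and $\Phi$ are finite sums of terms obtained by evaluating on $(v,\dots,v)$ real multilinear maps which are continuous on $\cS$, uniformly in $h$. Consequently they send bounded families to bounded families, and if $v$ and $v'$ are $\cO(1)$ and $v-v'=\cO(h^q)$, then $\nu(v)-\nu(v')$ and $\Phi(v)-\Phi(v')$ are $\cO(h^q)$. Since $G$ is continuous and does not depend on $h$, induction on $p$ gives
\begin{equation}\label{gain}
v_p=w+\cO(\sqrt h),\qquad v_{p+1}-v_p=\cO\big(h^{\frac{p+1}2}\big).
\end{equation}
The range of $G$ is orthogonal to $w$, so $\langle v_p,w\rangle=1$ and therefore $\langle\Phi(v_p),w\rangle=0$. Lemma \ref{linear} now shows that $\cL v_{p+1}=-\sqrt h\,\Phi(v_p)$, whence
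\[
\cL v_p+\sqrt h\,\big(F(v_p)-\nu_pv_p\big)=\cL(v_p-v_{p+1})=\cO\big(h^{\frac{p+1}2}\big).
\]
Finally, by \eqref{gain},
\[
\nu_p=\nu(w)+\cO(\sqrt h)=\eps\delta^2\iint|w|^4-2\iint R_3x^3|w|^2+\cO(\sqrt h).
\]
The first integral equals $C_0$. The second one vanishes because $|w|^2$ is even in $x$. \qed

\begin{rem}
Both $G$ and $B$ lose derivatives, and we do not claim that $(v_p)$ converges for fixed $h$. The loss is harmless because only finitely many steps are taken and all seminorms are controlled at each of them.
\end{rem}

\subsection{The return to the surface and proof of Theorem \ref{main}}

Take $p=2N+1$, and define $u$ and $\Lambda$ by \eqref{ansatz} with $v=v_p$ and $\nu=\nu_p$. By \eqref{reduction}, Proposition \ref{profile} and \eqref{J}, the function $g=-\Delta u-\Lambda u+\eps|u|^2u$ satisfies $\|g\|_{H^n}\lesssim\delta h^{N-n}$ for all $n$. Moreover
\begin{equation}\label{mass}
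\|u\|_{L^2}^2=\delta^2\iint\chi(\sqrt h\,x)^2a(s,\sqrt h\,x)\,|v_p|^2\dd x\dd s=\delta^2\big(1+\cO(\sqrt h)\big),
\end{equation}
so that $\delta/2\leq\|u\|_{L^2}\leq2\delta$ for $h$ below some $h_N>0$. For such $h$, the identity
\[
(\operatorname{Im}\Lambda)\|u\|_{L^2}^2=-\operatorname{Im}\int_Mg\overline u
\]
gives $|\operatorname{Im}\Lambda|\lesssim h^N$. We set $u_N(h)=u$ and $\lambda_N(k)=\operatorname{Re}\Lambda$. Then \eqref{quasi} holds with $h^Ng_N(h)=g+i(\operatorname{Im}\Lambda)u$, whose $H^n$ norm is $\lesssim\delta h^{N-n}$ by \eqref{J}. The expansion \eqref{eigen} follows from that of $\nu_p$.

Only finitely many values $h\geq h_N$ remain. For these we take $\lambda_N(k)=0$ and $u_N(h)=\delta u_*$, where $u_*\in\mathcal C_0^\infty(M)$ is any fixed function with $\|u_*\|_{L^2}=1$, and we enlarge the implied constants. \qed

\section{The instability for the Cauchy problem}\label{sec3}

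In this section $0\leq\sigma<\frac14$, $h$ is small, and we use the quasimodes constructed above with $k=0$ and $N=6$. We set
\[
K_h=\sqrt{\log(1/h)},\qquad t_h=h^{\frac12-2\sigma}K_h\longrightarrow0 .
\]

\subsection{The comparison estimate}

\begin{prop}\label{compare}
Let $\delta\sim h^\sigma$, $u=u_6(h)$ and $\Lambda=\lambda_6(0)$. For small $h$, the solution $\psi$ of \eqref{nls} with $\psi(0)=u$ exists in $\mathcal C([0,t_h];H^2)$, and
\[
\sup_{0\leq t\leq t_h}\|\psi(t)-\e^{-i\Lambda t}u\|_{H^2}\leq h^3 .
\]
\end{prop}

\begin{proof}
Since $H^2(M)$ is an algebra, the contraction principle provides a solution, which persists as long as its $H^2$ norm is bounded. Put $U=\e^{-i\Lambda t}u$ and $\zeta=\psi-U$. Then $\zeta(0)=0$ and
\[
i\partial_t\zeta+\Delta\zeta=\eps\big(|U+\zeta|^2(U+\zeta)-|U|^2U\big)+\e^{-i\Lambda t}h^6g_6(h).
\]
We use the norm $\|f\|_h=\|(1-h^2\Delta)f\|_{L^2}$. It is preserved by $\e^{it\Delta}$ and by conjugation, and it satisfies
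\[
\|f\|_h\leq\|f\|_{H^2}\leq h^{-2}\|f\|_h,\qquad \|f\|_{L^2}+h\|\nabla f\|_{L^2}\leq2\|f\|_h .
\]
By Leibniz' rule and \eqref{J}, we have $\|Uf\|_h\lesssim h^{\sigma-\frac14}\|f\|_h$. As long as $\|\zeta\|_h\leq h^5$, multiplication by $\zeta$ obeys the same bound, since
\[
\|\zeta f\|_h\lesssim\|\zeta\|_{H^2}\|f\|_{H^2}\leq h^{-4}\|\zeta\|_h\|f\|_h\leq h\|f\|_h .
\]
Each term of the cubic difference is the product of $\zeta$ or $\overline\zeta$ with two factors among $U,\overline U,\zeta,\overline\zeta$. Also $\|g_6(h)\|_h\lesssim1$. Duhamel's formula thus gives
\[
\|\zeta(t)\|_h\lesssim\int_0^t\big(h^6+h^{2\sigma-\frac12}\|\zeta(t')\|_h\big)\dd t' .
\]
By Gronwall's lemma, for $t\leq t_h$ we get $\|\zeta(t)\|_h\lesssim h^6\e^{cK_h}=o(h^5)$, with $c$ independent of $h$. By continuity, the bound $\|\zeta\|_h\leq h^5$ holds on all of $[0,t_h]$, and the proposition follows.
\end{proof}

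\subsection{The dephasing argument}

Given $C>0$, let
\[
\kappa_1=\frac C2,\qquad \kappa_2=\Big(\kappa_1^2+\frac{\pi}{C_0K_h}\Big)^{1/2}.
\]
For $j=1,2$, denote by $u^{(j)}$, $\Lambda_j$ and $\psi_j$ the objects of Proposition \ref{compare} for $\delta=\kappa_jh^\sigma$.

By \eqref{quasi}, \eqref{eigen} and \eqref{J}, we have $\|h^2(1-\Delta)u^{(j)}-u^{(j)}\|_{L^2}\lesssim h^{1+\sigma}$. Since $|\xi^{\sigma/2}-1|\leq|\xi-1|$ for $\xi>0$, the spectral theorem and \eqref{mass} give
\[
\|u^{(j)}\|_{H^\sigma}=h^{-\sigma}\|u^{(j)}\|_{L^2}+\cO(h)\longrightarrow C/2 .
\]
Next, $u^{(j)}=\kappa_jh^\sigma J\big(w+\cO(\sqrt h)\big)$ with the same $w$ for both values of $j$. Interpolating between the cases $n=0$ and $n=1$ of \eqref{J}, we find
\[
\|u^{(1)}-u^{(2)}\|_{H^\sigma}\lesssim|\kappa_1-\kappa_2|+\sqrt h\longrightarrow0 .
\]
On the other hand \eqref{eigen} shows that $(\Lambda_2-\Lambda_1)t_h=\eps\pi+\cO(t_h)$. Hence, by Proposition \ref{compare},
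\[
\|(\psi_1-\psi_2)(t_h)\|_{H^\sigma}=\big|1-\e^{-i(\Lambda_2-\Lambda_1)t_h}\big|\,\|u^{(1)}\|_{H^\sigma}+o(1)\longrightarrow C .
\]
With $h=1/n$ and $n$ large, the conditions of Definition \ref{definstab} are met. This proves Proposition \ref{instab}. \qed

\end{document}
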